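\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
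\newcommand{\sD}{\mathsf{D}}

\title{Automorphic induction:\\ non-unitary representations and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a cyclic extension of local fields of degree $d$, defined by a character $\kappa$ of $F^\times$. For $F$ non-archimedean of any characteristic, we compute the transfer to $\GL_{md}(F)$ of every irreducible character of $\GL_m(E)$. It follows that an irreducible representation has a $\kappa$-lift, in the sense of the Henniart--Herb character identity, exactly when one explicit induced representation is irreducible. Moreover every $\kappa$-stable irreducible representation of $\GL_{md}(F)$ is a $\kappa$-lift. We deduce strong automorphic induction for the whole discrete spectrum over function fields. For $\C/\R$ we prove that the surjectivity holds if and only if $m\le 2$, and we determine which finite-dimensional representations have a $\kappa$-lift.
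\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Automorphic induction: what is known}
Let $E/F$ be a cyclic extension of local fields of degree $d$, and let $\kappa$ be a character of $F^\times$ whose kernel is the group of norms. Induction of Langlands parameters sends an irreducible representation $\tau$ of $\GL_m(E)$ to a $\kappa$-stable irreducible representation $\AI(\tau)$ of $\GL_{md}(F)$. A \emph{$\kappa$-lift} of $\tau$ must satisfy more: its $\kappa$-twisted character has to be proportional to the endoscopic transfer of the character of $\tau$.

Generic unitary representations have $\kappa$-lifts. This is due to Henniart and Herb \cite{HH} for $p$-adic fields, to Henniart \cite{H1} for $\C/\R$, and to Henniart and Lemaire \cite{HL2} in positive characteristic. The paper \cite{HH} also covers generic representations with Galois-regular segments, and Fatou \cite{Fa} treats elliptic representations.

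Fatou and Lemaire \cite{FL} prove that in characteristic zero every irreducible unitary representation has a $\kappa$-lift. They also prove that over a number field every discrete automorphic representation has a global lift which is a local lift at every place; the cuspidal case is in \cite{H2}. Their method follows that of Badulescu and Henniart \cite{BH} for base change. It uses the stabilised twisted trace formula, so that in positive characteristic their results are conditional \cite[\S12]{FL}.

\subsection{Description of the results}
We remove the hypotheses of unitarity and of characteristic zero over non-archimedean fields. Write an irreducible $\tau$ as a product of representations supported on distinct cuspidal lines. Replace the factors by Galois conjugates so that conjugate lines become equal, and call the new product $\tau^\flat$. Theorem \ref{main} says that the transfer of $\tau$ decomposes into irreducible twisted characters in the same way as $\tau^\flat$ decomposes into irreducible representations. In particular:
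\begin{itemize}
\item $\tau$ has a $\kappa$-lift if and only if $\tau^\flat$ is irreducible;
\item the constant in the character identity is then the same as for tempered representations;
\item every $\kappa$-stable irreducible representation of $\GL_{md}(F)$ is a $\kappa$-lift, and the fibres can be described.
\end{itemize}
The local theorem of \cite{FL} for unitary representations, and its global theorem, follow unconditionally in positive characteristic (Corollary \ref{unit}, Theorem \ref{global}).

One might expect the surjectivity to hold over every local field. It does not: for $\C/\R$ it is true when $m\le2$ and false for all $m\ge3$. We also decide which finite-dimensional representations of $\GL_m(\C)$ have a $\kappa$-lift; the archimedean Speh representations lifted in \cite{FL} are of dimension one. The answer is the weak separation condition of Leclerc and Zelevinsky \cite{LZ}. Both results are in Theorem \ref{arch}. We do not obtain a criterion for arbitrary irreducible representations of $\GL_m(\C)$.

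\subsection{On the proof}
We start from the tempered case and make no further use of a trace formula. Analytic continuation gives the transfer of standard representations, and the problem becomes a comparison of multiplicities. This approach was used by Tadi\'c \cite{T2} for the Jacquet--Langlands correspondence, and in \cite{Fa} for elliptic representations, where the multiplicities are $0$ or $1$.

On one cuspidal line, $\AI(\tau)$ has the form $X\times\kappa X\times\cdots\times\kappa^{r-1}X$ (compare Mitra and Sayag \cite{MS}). This expression is not additive in $X$, but its twisted character is. The reason is the classical one for which a cyclic permutation of $V^{\otimes r}$ has trace $\dim V$. The intertwining operators involved are only known up to scalars. We show that these scalars agree by looking at the generic constituent, which is shared by all standard representations with a given cuspidal support.

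Over $\R$, twisted characters are polynomials in the entries of a symmetric matrix, and we recognise irreducible ones by means of translation functors.

\subsection{Organisation of the article}
Sections \ref{local} and \ref{lines} set up the local theory. The results are stated in Section \ref{results}. The non-archimedean, archimedean and global results are proved in Sections \ref{pna}, \ref{parch} and \ref{pglob} respectively.

\subsection{Notation}
We put $\Gamma=\mathrm{Gal}(E/F)$, $G_n=\GL_n(F)$ and $H_m=\GL_m(E)$. A character $\eta$ of $F^\times$ is viewed as a character of $G_n$ through the determinant, and $\eta\pi$ is the twist of $\pi$. The normalised absolute value of either field is written $\nu$, so that $\nu_E=\nu_F\circ\mathrm{N}_{E/F}$. The sign $\times$ denotes normalised parabolic induction. Local representations are complex, admissible and of finite length; over archimedean fields they are taken up to infinitesimal equivalence. We fix a non-trivial additive character $\psi$ of $F$.

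\section{The local theory}\label{local}
In this section $F$ is any local field.

\subsection{The Langlands classification}\label{langlands}
A \emph{datum} is a finite multiset $\fa=\{\delta_1,\dots,\delta_t\}$ of irreducible essentially square-integrable representations of groups $G_{n_i}$. Let $e_i\in\R$ be such that $\nu^{-e_i}\delta_i$ is unitary, number the $\delta_i$ so that $e_1\ge\dots\ge e_t$, and put $\|\fa\|^2=\sum n_ie_i^2$. The standard representation $S(\fa)=\delta_1\times\cdots\times\delta_t$ has a unique irreducible quotient $L(\fa)$, and $\fa\mapsto L(\fa)$ parametrises the irreducible representations. We put $\|L(\fa)\|=\|\fa\|$.

The quotient $L(\fa)$ occurs once in $S(\fa)$, and the other constituents have strictly smaller norm \cite[IV.4.13, XI.2.13]{BW}. This has three standard consequences. The Grothendieck ring $R_F$ of the groups $G_n$ is a polynomial ring in the $\delta$. Every endomorphism of $S(\fa)$ is a scalar. Finally $L(\fa+\fb)$ occurs in $L(\fa)\times L(\fb)$. We use the same notation over $E$.

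\subsection{Twisted characters}\label{twisted}
Let $\eta$ be a character of $F^\times$ of finite order. An \emph{$\eta$-pair} $(\pi,A)$ is a representation $\pi$ of $G_n$, or of a Levi subgroup, with an isomorphism $A:\eta\pi\to\pi$. Its twisted character is $\Theta_\pi^A(f)=\tr(\pi(f)\circ A)$. It is additive in exact sequences of pairs.

\begin{lemma}\label{simple}
Let $(\pi,A)$ be a simple $\eta$-pair. Either $\pi$ is irreducible, or $\pi$ is the direct sum of its isotypic components and $A$ permutes them without fixed point. In the second case $\Theta_\pi^A=0$ and no constituent of $\pi$ is $\eta$-stable.
\end{lemma}
\begin{proof}
The socle of $\pi$ is stable under $A$, so $\pi$ is semisimple. The operator $A$ permutes the isotypic components transitively, twisting their types by $\eta$. If there is a single component, then $\pi=\pi'\otimes\C^k$ and $A=A'\otimes u$. Since $u$ has an eigenvector, $k=1$.
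\end{proof}

Twisted characters of non-isomorphic irreducible $\kappa$-stable representations are linearly independent. They are supported in the open subgroup $\ker\kappa$ of $G_n$, where they are combinations of ordinary characters. They are therefore locally integrable, by Harish-Chandra in characteristic zero and by Lemaire \cite{Le} in general. Thus they are determined by their restrictions to the regular semisimple set. Let $\cR$ be the direct sum over $n$ of the spaces they span.

The product of two $\eta$-pairs is $(\pi_1\times\pi_2,A_1\times A_2)$, where
\[((A_1\times A_2)\varphi)(g)=\eta(g)\,(A_1\otimes A_2)\varphi(g).\]
It is exact in each variable. If one of the $A_i$ permutes direct summands without fixed point, so does $A_1\times A_2$. By Lemma \ref{simple}, the product of $\kappa$-pairs therefore makes $\cR$ an algebra.

\subsection{Normalisation of the intertwining operators}\label{norm}
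We use the normalisation of \cite[2.7, 5.2]{FL}. For $\pi$ irreducible, essentially tempered and $\kappa$-stable, $A_\pi$ is the isomorphism $\kappa\pi\to\pi$ which fixes the $\psi$-Whittaker functional.

A product $\pi_1\times\cdots\times\pi_t$ of such representations has a unique Whittaker functional up to a scalar (we take continuous functionals if $F$ is archimedean). On functions supported in the open cell it is a Jacquet integral $\int\lambda(\varphi(wu))\overline{\psi(u)}\,du$, with $w$ a block permutation matrix \cite{Ro}, \cite[ch.~15]{Wa}. The block sizes are divisible by $d$, so $\kappa(w)=1$. Hence \emph{this functional is fixed by $A_{\pi_1}\times\cdots\times A_{\pi_t}$.}

If $\pi=L(\fa)$ is $\kappa$-stable, then $S=S(\fa)$ is a product of this kind. Let $A_S$ be the product operator, and $A_\pi$ the operator which it induces on $\pi$. We write $\Theta_S$ and $\Theta_\pi$ for the corresponding twisted characters. By Lemma \ref{simple},
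\begin{equation}\label{tri1}
\Theta_S\in\Theta_\pi+\sum_{\|\pi'\|<\|\pi\|}\C\,\Theta_{\pi'} .
\end{equation}
So the $\Theta_S$ form a basis of $\cR$, as do the $\Theta_\pi$.

\begin{lemma}\label{generic}
Suppose $F$ non-archimedean, and let $\pi_0$ be the generic constituent of a $\kappa$-stable standard representation $S$. The coefficient of $\Theta_{\pi_0}$ in $\Theta_S$ is $1$.
\end{lemma}
\begin{proof}
The functor of Whittaker coinvariants is exact. Its value on $S$ is a line on which $A_S$ acts trivially. Hence $\pi_0$ is unique, occurs once and is $\kappa$-stable, and the operator induced on it by $A_S$ fixes its Whittaker functional. The same is true of $A_{\pi_0}$, because a generic irreducible representation is standard \cite[9.7]{Z}. The two operators are therefore equal.
\end{proof}

\subsection{$\kappa$-lifts: the tempered case}\label{lifts}
We use the transfer factor and the matching of functions of \cite[\S3]{HH}; see also \cite[2.3, 5.3]{FL}. In every characteristic, a test function $f$ on $G_{md}$ with regular semisimple support is matched by a test function $\phi$ on $H_m$. An irreducible $\kappa$-stable $\pi$ is a \emph{$\kappa$-lift} of an irreducible $\tau$ if there is a constant $c\ne0$ with $\Theta_\pi(f)=c\tr\tau(\phi)$ for all such $(f,\phi)$.

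We take the following facts from \cite{HH,HL1} for $p$-adic fields, from \cite{HL2} in positive characteristic and from \cite{H1} for $\C/\R$. They are recalled in \cite[2.4, 5.4, 6.1, 7.1, 12.1]{FL}.
\begin{enumerate}
\item[(A)] There is a bijection between the $\Gamma$-orbits of essentially square-integrable representations $\delta_E$ of the groups $H_m$ and the $\kappa$-orbits of essentially square-integrable representations $\delta$ of the groups $G_n$. It commutes with twisting by $\nu^s$. The size $r$ of the orbit of $\delta$ is the order of the stabiliser of $\delta_E$, and $rn=md$.
\item[(B)] If $F$ is non-archimedean, cuspidal representations correspond to cuspidal ones. If $\rho_E$ corresponds to $\rho$, then the representation attached to the segment $[\nu^i\rho_E,\nu^j\rho_E]$ corresponds to the one attached to $[\nu^i\rho,\nu^j\rho]$.
\end{enumerate}
For a datum $\fa$ over $E$, let $\AI(\fa)$ be obtained by replacing each $\delta_E$ by $\{\delta,\kappa\delta,\dots,\kappa^{r-1}\delta\}$. Put $\AI(L(\fa))=L(\AI(\fa))$. Then $\|\AI(\fa)\|^2=d\|\fa\|^2$, and every $\kappa$-stable datum has the form $\AI(\fa)$.
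\begin{enumerate}
\item[(C)] There is a constant $c_m\ne0$ such that $\Theta_{\AI(\tau)}(f)=c_m\tr\tau(\phi)$ for every irreducible tempered representation $\tau$ of $H_m$ and all matching $(f,\phi)$.
\end{enumerate}
In characteristic zero, $c_m=1$ for the Whittaker normalisation of the transfer factor \cite{HI}.

\subsection{Transfer of standard representations}
For a virtual representation $\tau$ of $H_m$, define a distribution on the regular semisimple set of $G_{md}$ by $T(\tau)(f)=c_m\tr\tau(\phi)$. By Weyl's integration formula it does not depend on the choice of $\phi$.

\begin{proposition}\label{standard}
We have $T(S(\fa))=\Theta_{S(\AI(\fa))}$. The map $T:R_E\to\cR$ is a $\Gamma$-invariant ring homomorphism. For $\tau$ irreducible,
\begin{equation}\label{tri2}
T(\tau)\in\Theta_{\AI(\tau)}+\sum_{\|\pi\|<\|\AI(\tau)\|}\C\,\Theta_\pi .
\end{equation}
In particular, if $\tau$ has a $\kappa$-lift, this lift is $\AI(\tau)$ and $T(\tau)=\Theta_{\AI(\tau)}$.
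\end{proposition}
\begin{proof}
Let $\delta_1,\dots,\delta_t$ be square-integrable over $E$, and put $\pi_i=\AI(\delta_i)$ and $A=A_{\pi_1}\times\cdots\times A_{\pi_t}$. Both sides of
\[\tr\big((\nu^{s_1}\pi_1\times\cdots\times\nu^{s_t}\pi_t)(f)\circ A\big)=c_m\tr(\nu^{s_1}\delta_1\times\cdots\times\nu^{s_t}\delta_t)(\phi)\]
are entire in $s\in\C^t$. They agree for imaginary $s$ by (C) and \ref{norm}, hence for all $s$. This proves the first two assertions. To obtain \eqref{tri2}, expand $\tau$ in standard representations and use \eqref{tri1}.
\end{proof}

\subsection{Extension to a cyclic algebra}\label{algebra}
Consider a cyclic $F$-algebra which is a product of $s$ copies of the field $E$. The corresponding group $H_m^s$ is a Levi subgroup of $H_{ms}$. If a function on $H_{ms}$ matches $f$, so does its constant term \cite[3.2]{FL}. By the formula for induced characters, the transfer of $\tau_1\otimes\cdots\otimes\tau_s$ is a fixed non-zero multiple of $T(\tau_1\times\cdots\times\tau_s)$. The case of a cyclic algebra is thus reduced to the computation of $T$.

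\section{Cuspidal lines}\label{lines}
In this section $F$ is non-archimedean, of any characteristic.

\subsection{Classification (reminders)}\label{zel}
A \emph{line} is a set $\{\nu^j\rho: j\in\Z\}$ with $\rho$ irreducible cuspidal. For a union of lines $\ell$, let $\cC_\ell$ be the category of representations all of whose constituents have cuspidal support in $\ell$. A product of irreducible representations supported on disjoint unions of lines is irreducible. Every irreducible representation is, uniquely up to order, a product of irreducible representations supported on distinct lines \cite[\S8]{Z}.

\begin{lemma}\label{swap}
If $\ell$ and $\ell'$ are disjoint unions of lines, there is an isomorphism $X\times Y\to Y\times X$ which is natural in $X\in\cC_\ell$ and $Y\in\cC_{\ell'}$.
\end{lemma}
\begin{proof}
Let $n$ and $n'$ be the degrees of $X$ and $Y$. By the geometric lemma \cite[2.12]{BZ}, the Jacquet module of $X\times Y$ for $G_{n'}\times G_n$ has a natural filtration. One graded piece is $Y\otimes X$, and no constituent of another piece has its first factor in $\cC_{\ell'}$. Decomposition by cuspidal support gives a natural projection onto $Y\otimes X$. Frobenius reciprocity turns it into a natural map $X\times Y\to Y\times X$. For irreducible $X$ and $Y$ this is a non-zero map between irreducible representations, hence an isomorphism. The five lemma gives the general case.
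\end{proof}

In particular $S(\fa)\times S(\fb)\simeq S(\fa+\fb)$ when $\fa$ and $\fb$ are supported on disjoint unions of lines.

For integers $i\le j$, let $\delta_\rho[i,j]$ be the unique irreducible subrepresentation of $\nu^j\rho\times\cdots\times\nu^i\rho$. A \emph{multisegment} $\fm$ is a finite multiset of intervals $[i,j]$. It defines a datum on the line of $\rho$, hence representations $S_\rho(\fm)$ and $L_\rho(\fm)$. We use the following known fact.
\begin{enumerate}
\item[(D)] The multiplicity $\mu(\fm,\fn)=[S_\rho(\fm):L_\rho(\fn)]$ depends neither on $\rho$ nor on the non-archimedean local field.
\end{enumerate}
Indeed, the theory of types \cite[ch.~7]{BK} identifies it with a multiplicity for an affine Hecke algebra of type $A$. That multiplicity is given by the intersection cohomology of a variety depending only on the multisegments \cite[8.6]{CG}.

The generic constituent of $S_\rho(\fm)$ is $L_\rho(\fm_0)$, where $\fm_0$ is the unique multisegment with pairwise unlinked segments and the same support as $\fm$, counted with multiplicities \cite[9.7]{Z}. We have $\mu(\fm,\fm_0)=1$.

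\subsection{Folding}\label{fold}
Choose one representative $\rho_E$ in each $\Gamma$-orbit of unitary cuspidal representations over $E$. Let $\Sigma$ be the set of all the $\nu^t\rho_E$ with $t\in\R$, and let $\Irr^\Sigma$ be the set of irreducible representations with cuspidal support in $\Sigma$.

An element of $\Gamma$ which preserves a line fixes each of its members, as one sees on the absolute value of the central character. It then fixes every irreducible representation supported on that line. The same holds over $F$ for twisting by a power of $\kappa$. So an irreducible representation over $E$ supported on one line has exactly one conjugate in $\Irr^\Sigma$.

Let $\tau=\tau_1\times\cdots\times\tau_s$ be irreducible, with the $\tau_i$ supported on distinct lines. Its \emph{folding} is
\[\tau^\flat={}^{\gamma_1}\tau_1\times\cdots\times{}^{\gamma_s}\tau_s,\qquad\gamma_i\in\Gamma,\quad{}^{\gamma_i}\tau_i\in\Irr^\Sigma .\]
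Its length does not depend on $\Sigma$. On $R_E$, folding is the ring endomorphism which replaces each essentially square-integrable representation by its conjugate in $\Irr^\Sigma$.

\section{Statement of the results}\label{results}

\subsection{Local results: the non-archimedean case}

\begin{theorem}\label{main}
Let $E/F$ be a cyclic extension of degree $d$ of non-archimedean local fields of any characteristic, and let $\tau$ be an irreducible representation of $\GL_m(E)$.
\begin{enumerate}
\item[(i)] We have
\[T(\tau)=\sum_{\tau'\in\Irr^\Sigma}[\tau^\flat:\tau']\;\Theta_{\AI(\tau')} .\]
\item[(ii)] The representation $\tau$ has a $\kappa$-lift if and only if $\tau^\flat$ is irreducible. The lift is then $\AI(\tau)$, and the character identity holds with the constant $c_m$.
\item[(iii)] Every irreducible $\kappa$-stable representation $\pi$ of $\GL_{md}(F)$ is the $\kappa$-lift of exactly one $\tau_0\in\Irr^\Sigma$. The irreducible representations with $\kappa$-lift $\pi$ are the products ${}^{\gamma_1}\tau_1\times\cdots\times{}^{\gamma_s}\tau_s$, where $\gamma_i\in\Gamma$ and $\tau_0\simeq\tau_1\times\cdots\times\tau_s$ runs over all factorisations of $\tau_0$.
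\end{enumerate}
\end{theorem}

By (i) and \ref{algebra}, the criterion extends to cyclic algebras: $\tau_1\otimes\cdots\otimes\tau_s$ has a $\kappa$-lift if and only if $\tau_1^\flat\times\cdots\times\tau_s^\flat$ is irreducible.

For $\delta$ square-integrable, let $u(\delta,q)=L(\{\nu^{(q-1)/2}\delta,\dots,\nu^{(1-q)/2}\delta\})$ be the Speh representation. Call \emph{basic} the Speh representations $u$ and the products $\nu^\alpha u\times\nu^{-\alpha}u$ with $0<\alpha<\frac12$. The irreducible unitary representations are exactly the products of basic ones, and the factors are unique up to order \cite{Be,T1}.

\begin{corollary}\label{unit}
Let $E/F$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If no two distinct lines meeting the cuspidal support of $\tau$ are conjugate under $\Gamma$, then $\tau$ has a $\kappa$-lift. This applies to all representations supported on one line, in particular to ladder and elliptic representations, and to all representations with an Iwahori-fixed vector.
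\item[(ii)] Every irreducible unitary representation has a $\kappa$-lift. These lifts are exactly the irreducible unitary $\kappa$-stable representations. Two irreducible unitary representations have the same lift if and only if their basic factors, suitably ordered, are conjugate under $\Gamma$ one by one.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $d=2$, let $\sigma$ generate $\Gamma$, and let $\chi\ne{}^\sigma\chi$ be a unitary character of $E^\times$ lying in $\Sigma$. Then $\tau=\nu\chi\times{}^\sigma\chi$ is irreducible and $\tau^\flat=\nu\chi\times\chi$ has length two. So $\tau$ has no $\kappa$-lift.

On the other hand, the character $\nu^{1/2}$ of $\GL_2(E)$ does have a $\kappa$-lift, contrary to the example at the end of \cite[2.4]{FL}. That example argues with the untwisted character. The representation in question is a twist of a Speh representation, so the main local theorem of \cite{FL} also provides a lift.
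\end{remark}

\subsection{Local results: the archimedean case}\label{archres}
For $a,b\in\C$ with $a-b\in\Z$, put $\chi_{a,b}(z)=z^a\bar z^b$. The irreducible finite-dimensional representations $V_{I,J}$ of $\GL_m(\C)$ are indexed by pairs $(I,J)$ of $m$-element subsets of one coset of $\Z$ in $\C$. Here $I$ and $J$ are the holomorphic and antiholomorphic infinitesimal characters.

Read the symmetric difference of $I$ and $J$ in increasing order, writing $\sa$ for an element of $I$ and $\ssb$ for an element of $J$. This gives a word $w(I,J)$ in which the two letters occur equally often. The sets $I$ and $J$ are \emph{weakly separated} if this word has at most three runs, a run being a maximal block of equal letters.

\begin{theorem}\label{arch}
Let $E/F=\C/\R$.
\begin{enumerate}
\item[(i)] The representation $V_{I,J}$ has a $\kappa$-lift if and only if $I$ and $J$ are weakly separated.
\item[(ii)] Every irreducible $\kappa$-stable representation of $\GL_{2m}(\R)$ is a $\kappa$-lift if and only if $m\le2$. For $m=3$, the representation $L(\AI\{\chi_{1,3},\chi_{2,5},\chi_{4,6}\})$ is not a $\kappa$-lift.
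\end{enumerate}
\end{theorem}

\subsection{Global results}
Let $\bE/\bF$ be a cyclic extension of degree $d$ of global function fields, with group $\Gamma$, defined by an id\`ele class character $\K$. Discrete automorphic representations are taken with unitary central character. A product of such representations is said to be \emph{induced from discrete}. As in \cite{FL}, $\pi$ is a \emph{strong $\K$-lift} of $\Pi$ if $\pi_v$ is a $\K_v$-lift of $\Pi_v$ at every place $v$ of $\bF$.

\begin{theorem}\label{global}
\begin{enumerate}
\item[(i)] Let $\Pi$ be a discrete automorphic representation of $\GL_m(\mathbb{A}_{\bE})$ whose stabiliser in $\Gamma$ has order $r$. There is a discrete automorphic representation $\delta$ of $\GL_{md/r}(\mathbb{A}_{\bF})$, with $\K$-orbit of size $r$, such that $\delta\times\K\delta\times\cdots\times\K^{r-1}\delta$ is a strong $\K$-lift of $\Pi$.
\item[(ii)] Taking all degrees together, $\Pi\mapsto\delta$ is a bijection from the $\Gamma$-orbits of discrete representations over $\bE$ onto the $\K$-orbits of discrete representations over $\bF$. The representation $\delta$ is cuspidal if and only if $\Pi$ is.
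\item[(iii)] Every product $\Pi_1\times\cdots\times\Pi_s$ of discrete representations over $\bE$ has a strong $\K$-lift. These lifts are exactly the $\K$-stable representations induced from discrete. The representations induced from discrete which have the same lift as $\Pi_1\times\cdots\times\Pi_s$ are the ${}^{\gamma_1}\Pi_1\times\cdots\times{}^{\gamma_s}\Pi_s$ with $\gamma_i\in\Gamma$.
\end{enumerate}
\end{theorem}

\section{Proof of the non-archimedean results}\label{pna}
In \ref{s1}--\ref{s3} we fix a cuspidal representation $\rho_E$ over $E$ and a corresponding cuspidal representation $\rho$ of $G_a$. Let $r$ be the size of the $\kappa$-orbit of $\rho$, and put $\eta=\kappa^r$. The representations $\rho,\kappa\rho,\dots,\kappa^{r-1}\rho$ lie on distinct lines. Since $\eta\rho\simeq\rho$, comparison of central characters gives $\eta^a=1$. Let $\cC$ be the category attached to the line of $\rho$. Its irreducible objects are all $\eta$-stable.

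\subsection{Twisting by the stabiliser of $\rho$}\label{s1}

\begin{lemma}\label{pure}
One can choose isomorphisms $b_\fm:\eta L_\rho(\fm)\to L_\rho(\fm)$ and $B_\fm:\eta S_\rho(\fm)\to S_\rho(\fm)$, for all $\fm$, so that the simple subquotients of the pair $(S_\rho(\fm),B_\fm)$ are the pairs $(L_\rho(\fn),b_\fn)$, with multiplicities $\mu(\fm,\fn)$.
\end{lemma}
\begin{proof}
Fix an isomorphism $b:\eta\rho\to\rho$. We work in $G_{ak}$, with the standard parabolic subgroup $P=MU$ of Levi factor $M=G_a^k$. For $j\in\Z^k$ put $\rho_j=\nu^{j_1}\rho\otimes\cdots\otimes\nu^{j_k}\rho$. Since $\eta$ is trivial on $U$, the normalised Jacquet module of an $\eta$-pair is an $\eta$-pair for $M$. Call an $\eta$-pair in $\cC$ \emph{pure} if every simple subquotient of its Jacquet module is isomorphic to some $(\rho_j,b^{\otimes k})$. Subquotients of pure pairs are pure.

We claim that $(\nu^{j_1}\rho\times\cdots\times\nu^{j_k}\rho,\ b\times\cdots\times b)$ is pure. The operator preserves supports, so it preserves the Bruhat filtration of the Jacquet module. As $\rho$ is cuspidal, the non-zero graded pieces come from the cells $PwP$ with $w$ a block permutation matrix. The integral
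\[\varphi\longmapsto\int_{(U\cap w^{-1}Uw)\backslash U}\varphi(wu)\,du\]
identifies such a piece with $\rho_j\circ\mathrm{Int}_w$, and carries the operator to $\eta(w)\,b^{\otimes k}$. Now $\det w=(\pm1)^a$, so $\eta(w)=1$. Moreover $b^{\otimes k}$ commutes with permutations of the tensor factors. This proves the claim.

Each $\delta_\rho[i,j]$ is the unique irreducible subrepresentation of an induced representation of this kind, so it is stable under $b\times\cdots\times b$. Hence $S_\rho(\fm)$ is a stable subrepresentation of such an induced representation. Let $B_\fm$ be the restricted operator. The pair $(S_\rho(\fm),B_\fm)$ is pure, and so are its simple subquotients. By Lemma \ref{simple}, these are irreducible as representations.

It remains to see that an irreducible $L$ in $\cC$ carries at most one pure operator. Suppose that $(L,B)$ and $(L,cB)$ are pure. The Jacquet module of $L$ is non-zero, so $(\rho_j,c\,b^{\otimes k})\simeq(\rho_{j'},b^{\otimes k})$ for some $j$ and $j'$. Then $j=j'$, and $c=1$ by Schur's lemma.
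\end{proof}

\subsection{The cyclic product}\label{s2}
For $\eta$-pairs $(X_i,B_i)$ in $\cC$, $0\le i<r$, put
\[N(X_0,\dots,X_{r-1})=X_0\times\kappa X_1\times\cdots\times\kappa^{r-1}X_{r-1}.\]
Consider the isomorphisms
\begin{align*}
\kappa N(X_0,\dots,X_{r-1})&\longrightarrow\kappa X_0\times\cdots\times\kappa^{r-1}X_{r-2}\times\eta X_{r-1}\\
&\longrightarrow\eta X_{r-1}\times\kappa X_0\times\cdots\times\kappa^{r-1}X_{r-2}\\
&\longrightarrow N(X_{r-1},X_0,\dots,X_{r-2}).
\end{align*}
The first is multiplication of functions by $\kappa$. The second is given by Lemma \ref{swap}, and is the identity if $r=1$. The third is induced by $B_{r-1}$. The composite is natural for morphisms of pairs, in each variable. When all the pairs are equal to $(X,B)$, it makes $N(X)=N(X,\dots,X)$ into a $\kappa$-pair. We denote its operator by $N(B)$ and its twisted character by $\mathcal N(X,B)$.

\begin{lemma}\label{additive}
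The map $\mathcal N$ is additive in exact sequences of $\eta$-pairs in $\cC$.
\end{lemma}
\begin{proof}
Let $0\to X'\to X\to X''\to0$ be such a sequence. For $Q\subset\Z/r\Z$, let $N_Q\subset N(X)$ be obtained by putting $X'$ in the positions belonging to $Q$, and $X$ in the others. Define $\overline N_Q$ in the same way, with $X''$ in place of $X$. By naturality, $N(B)$ sends $N_Q$ onto $N_{Q+1}$. It therefore preserves the decreasing filtration $\mathrm{Fil}^j=\sum_{|Q|=j}N_Q$ of $N(X)$.

By exactness of induction, $\mathrm{Fil}^j/\mathrm{Fil}^{j+1}=\bigoplus_{|Q|=j}\overline N_Q$, and the induced operator sends $\overline N_Q$ onto $\overline N_{Q+1}$. Only subsets with $Q=Q+1$ contribute to the twisted character. These are the full set and the empty set. By naturality again, they contribute $\mathcal N(X')$ and $\mathcal N(X'')$.
\end{proof}

\subsection{Representations supported on one line}\label{s3}

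\begin{proposition}\label{oneline}
For every multisegment $\fm$ we have $T(L_{\rho_E}(\fm))=\Theta_{\AI(L_{\rho_E}(\fm))}$.
\end{proposition}
\begin{proof}
Put $\pi_\fm=N(L_\rho(\fm))$ and $S_\fm=N(S_\rho(\fm))$. By (B) and \ref{zel}, $\pi_\fm$ is the irreducible representation $\AI(L_{\rho_E}(\fm))$, and $S_\fm$ is isomorphic to its standard representation. The $\pi_\fm$ are pairwise non-isomorphic.

Define $\varepsilon_\fm\in\C^\times$ by $N(b_\fm)=\varepsilon_\fm A_{\pi_\fm}$. Endomorphisms of $S_\fm$ are scalars, so $N(B_\fm)$ is a multiple of $A_{S_\fm}$. The operator $B_\fm$ induces $b_\fm$ on the unique irreducible quotient of $S_\rho(\fm)$, so $N(B_\fm)$ induces $N(b_\fm)$ on $\pi_\fm$. Hence $N(B_\fm)=\varepsilon_\fm A_{S_\fm}$. Lemmas \ref{pure} and \ref{additive} now give
\[\varepsilon_\fm\,\Theta_{S_\fm}=\sum_\fn\mu(\fm,\fn)\,\varepsilon_\fn\,\Theta_{\pi_\fn}.\]
The generic constituent of $S_\fm$ is $\pi_{\fm_0}$. The coefficient of $\Theta_{\pi_{\fm_0}}$ is $\varepsilon_\fm$ on the left, by Lemma \ref{generic}, and $\varepsilon_{\fm_0}$ on the right. So $\varepsilon_\fm$ depends only on the support of $\fm$. All the $\fn$ in the sum have this support, and the scalars cancel. With Proposition \ref{standard} we get
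\[T(S_{\rho_E}(\fm))=\Theta_{S_\fm}=\sum_\fn\mu(\fm,\fn)\,\Theta_{\pi_\fn}.\]
By (D), the left side is also $\sum_\fn\mu(\fm,\fn)\,T(L_{\rho_E}(\fn))$. The matrix $\mu$ is unitriangular on the finite set of multisegments with a given support, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each $\Gamma$-orbit of essentially square-integrable representations meets $\Irr^\Sigma$ once. By (A), the map $\AI$ is therefore a bijection from $\Irr^\Sigma$ onto the set of irreducible $\kappa$-stable representations.

Let $\tau=\tau_1\times\cdots\times\tau_s$ belong to $\Irr^\Sigma$, with the $\tau_i$ on distinct lines. These lines are pairwise non-conjugate. So the $\AI(\tau_i)$ are supported on disjoint unions of lines, and their product is irreducible. By Propositions \ref{standard} and \ref{oneline}, $T(\tau)=\prod_i\Theta_{\AI(\tau_i)}$ is a twisted character of that product. Thus $\tau$ has a $\kappa$-lift, and
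\begin{equation}\label{sigma}
T(\tau)=\Theta_{\AI(\tau)}\qquad(\tau\in\Irr^\Sigma).
\end{equation}

Now let $\tau$ be any irreducible representation. Since $T$ is multiplicative and $\Gamma$-invariant, $T(\tau)=T(\tau^\flat)$. All constituents of $\tau^\flat$ lie in $\Irr^\Sigma$, so \eqref{sigma} gives (i). The twisted characters in (i) are linearly independent. Hence $\tau$ has a lift if and only if $\tau^\flat=k\tau_0$ in $R_E$ for some $\tau_0\in\Irr^\Sigma$ and $k\geq 1$. In that case $k=1$ by \eqref{tri2}. This proves (ii).

The first assertion of (iii) follows from \eqref{sigma} and the bijection above. By (i), the irreducible representations with lift $\AI(\tau_0)$ are those with $\tau^\flat\simeq\tau_0$. They have the stated form by the definition of $\tau^\flat$. Conversely, folding sends a product of the stated form to $\tau_0$ in $R_E$. Since folding does not decrease length, such a product is irreducible. \qed

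\subsection{Proof of Corollary \ref{unit}}
In (i), the factors of $\tau^\flat$ lie on distinct lines, so $\tau^\flat$ is irreducible. For the last example, note that unramified characters of $E^\times$ are fixed by $\Gamma$.

For (ii), recall that $\Sigma$ is stable under the twists $\nu^t$, $t\in\R$. So each basic representation has a conjugate in $\Irr^\Sigma$, and the folding of a product of basic representations is again such a product. It is irreducible, and Theorem \ref{main} applies. With the notation of (A),
\[\AI(u(\delta_E,q))=u(\delta,q)\times\kappa u(\delta,q)\times\cdots\times\kappa^{r-1}u(\delta,q),\]
because the right side is irreducible and has the required datum. The same holds for $\nu^\alpha u\times\nu^{-\alpha}u$. Thus (A) induces a bijection between $\Gamma$-orbits and $\kappa$-orbits of basic representations, and the lift of a product of basic representations is the product over the corresponding $\kappa$-orbits. The statements on the image and the fibres follow from the uniqueness of basic factors. \qed

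\section{Proof of the archimedean results}\label{parch}
In this section $E/F=\C/\R$ and $n=2m$.

\subsection{Symmetric matrices}
Let $x_{ab}\in R_\C$ be the class of $\chi_{a,b}$, and put $s_{ab}=s_{ba}=T(x_{ab})$. By Proposition \ref{standard}, the monomials in the $s_{ab}$ are the $\Theta_S$, so $\cR$ is the polynomial algebra in the $s_{ab}$. The infinitesimal character of a monomial is the multiset $\lambda$ of its indices. We get a decomposition $\cR=\bigoplus\cR_\lambda$ compatible with both bases. Call an element of $\cR$ \emph{simple} if it is a non-zero multiple of some $\Theta_\pi$. Then $\tau$ has a $\kappa$-lift exactly when $T(\tau)$ is simple.

Weyl's character formula, compared with the characters of the principal series, shows that the class of $V_{I,J}$ is $\det(x_{ab})_{a\in I,b\in J}$. Here rows and columns are in increasing order. Hence
\[T(V_{I,J})=\Delta_{I,J}:=\det(s_{ab})_{a\in I,\,b\in J}.\]
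This minor is non-zero: evaluate it at the matrix of an involution exchanging $I\setminus J$ with $J\setminus I$ and fixing the other indices.

\subsection{Translation functors}
For $\xi\in\C^n$ with $\xi_{2k-1}-\xi_{2k}\in\Z$ for all $k$, put $s_\xi=s_{\xi_1\xi_2}\cdots s_{\xi_{n-1}\xi_n}$. Let $W$ be an algebraic representation of $G_n$. Replacing a $\kappa$-pair $(\pi,A)$ by $(\pi\otimes W,A\otimes1)$ multiplies its twisted character by the character $\tr_W$. Multiplication by this class function commutes with transfer. Tensoring a principal series of $H_m$ with $W$, we find
\begin{equation}\label{coh}
\tr_W\cdot\, s_\xi=\sum_{\omega}s_{\xi+\omega},
\end{equation}
where $\omega$ runs over the weights of $W$ with multiplicities.

Let $n_i$ be the multiplicity of $i\in\C$ in $\lambda$. We define four exact functors on representations of generalised infinitesimal character $\lambda$. Each is a tensor product with some $W$, followed by projection onto a new generalised infinitesimal character:
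\[
\begin{array}{c|c|l}
\text{functor}&W&\text{change in }\lambda\\ \hline
\sU_i&\C^n&\text{one }i\text{ becomes }i+1\\
\sD_i&(\C^n)^*&\text{one }i+1\text{ becomes }i\\
\sP_i^+&\bigwedge^{n_i}\C^n&\text{every }i\text{ becomes }i+1\\
\sP_i^-&\bigwedge^{n_{i+1}}(\C^n)^*&\text{every }i+1\text{ becomes }i
\end{array}
\]
They act on $\kappa$-pairs and on $\cR$. By \eqref{coh}, $\sP_i^\pm$ acts on monomials by the indicated substitution of indices, while $\sU_i$ and $\sD_i$ change one index in all possible ways and add the results.

The $\sP_i^\pm$ are translation functors towards an infinitesimal character at least as singular as $\lambda$. We use the translation principle in the following form \cite[\S\S5--6]{SV}, \cite[ch.~VII]{KV}.
\begin{enumerate}
\item[(E)] Such a functor sends an irreducible representation to an irreducible one or to zero. Two irreducible representations with isomorphic non-zero images are isomorphic.
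\end{enumerate}
Consequently $\sP_i^\pm$ sends a simple element to a simple element or to zero, and its kernel in $\cR_\lambda$ is spanned by some of the $\Theta_\pi$. In particular, \emph{if the common kernel of several $\sP^+_i$ in $\cR_\lambda$ is a line, its non-zero elements are simple.} When $n_i=n_{i+1}=1$, the kernel of $\sP_i^+$ consists of the polynomials which change sign when the indices $i$ and $i+1$ are exchanged.

The next lemma is an elementary case of the $\mathfrak{sl}_2$-theory of translation functors (compare \cite{CR}).

\begin{lemma}\label{sl2}
Let $\theta\in\cR_\lambda$ be simple. If $(n_i,n_{i+1})=(2,1)$ and $\sD_i\theta=0$, then $\sU_i\theta$ is simple. If $(n_i,n_{i+1})=(1,2)$ and $\sU_i\theta=0$, then $\sD_i\theta$ is simple.
\end{lemma}
\begin{proof}
In the ordinary Grothendieck group we have $\sU_i\sD_i-\sD_i\sU_i=n_{i+1}-n_i$. Indeed, locally on a Cartan subgroup, the numerator of a character is a combination of exponentials $e^\xi$, with $\xi$ an ordering of $\lambda$. The two functors act by raising or lowering one coordinate of $\xi$, and the relation holds on each $e^\xi$.

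We treat the first case, the second being symmetric. We may take $\theta=\Theta_\pi$. Here $\sD_i=\sP_i^-$, so $\sD_i\pi=0$ by (E). The relation gives $[\sD_i\sU_i\pi]=[\pi]$. For any irreducible constituent $\pi'$ of $\sU_i\pi$, it gives $[\sU_i\sD_i\pi']=[\pi']+[\sD_i\sU_i\pi']$, so $\sD_i\pi'\ne0$. Since $\sD_i$ is exact, $\sU_i\pi$ has length one.
\end{proof}

\subsection{Theorem \ref{arch}: proof of (i)}
Fix the coset of $\Z$ containing $I$ and $J$. Call a position in it \emph{empty}, \emph{single} or \emph{double} according as it lies in none, one or both of the sets. Put $w=w(I,J)$ and $e=|I\cap J|$.

\medskip\noindent$\bullet$ \textbf{Reduction to the pair $(w,e)$.}
The operators $\sP_i^\pm$ exchange an occupied position with an adjacent empty one, and this preserves the simplicity of the minor.

Suppose that $i$ is double and $i+1$ is single, say $i+1\in I$. Then $\sD_i\Delta_{I,J}=0$ because two rows become equal. In $\sU_i\Delta_{I,J}$, the term where the row index $i$ is raised vanishes for the same reason. What remains is the minor with positions $i$ and $i+1$ exchanged. By Lemma \ref{sl2}, this exchange preserves simplicity. The reverse exchange is treated in the same way.

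These moves connect any two pairs $(I,J)$ with the same $(w,e)$. So simplicity of $\Delta_{I,J}$ depends only on $(w,e)$, and we say that $(w,e)$ is simple when it holds.

A \emph{contraction} of $w$ is a word $w'$ obtained by deleting two adjacent distinct letters. Placing them at $i$ and $i+1$ and applying $\sP_i^+$, we see that $(w',e+1)$ is simple whenever $(w,e)$ is.

\medskip\noindent$\bullet$ \textbf{Weak separation is sufficient.}
Since $\Delta_{I,J}=\Delta_{J,I}$, we may assume $w=\sa^k\ssb^l\sa^{l-k}$ with $0\le k\le l$. This word arises by $e$ contractions from $\sa^{k+e}\ssb^{l+e}\sa^{l-k}$, so we may assume $e=0$. We may then take $J$ to consist of consecutive numbers.

The common kernel in $\cR_{I\cup J}$ of the $\sP_j^+$ with $j,j+1\in J$ is the space of polynomials alternating in the indices from $J$. No monomial with a factor $s_{jj'}$, $j,j'\in J$, occurs in such a polynomial. The remaining monomials pair $I$ with $J$, and they form one free orbit under the permutations of $J$. So the kernel is the line spanned by $\Delta_{I,J}$, which is therefore simple.

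\medskip\noindent$\bullet$ \textbf{Weak separation is necessary.}
Suppose not, and choose a simple $(w,e)$ with $w$ as short as possible among words with at least four runs. Every contraction of $w$ then has at most three runs. A contraction removes at most two runs, so $w$ has four or five. Let $p_1,p_2,\dots$ be their lengths.

If there are five runs, then $p_2+p_4=p_1+p_3+p_5\ge3$. So $p_2\ge2$ or $p_4\ge2$. Contracting at the first or the last boundary, respectively, leaves at least four runs, which is impossible.

So there are four runs, $p_1+p_3=p_2+p_4$, and no two adjacent runs both have length at least $2$. If $p_2\ge2$, then $p_1=p_3=1$, which contradicts the equality. Hence $p_2=1$, and likewise $p_3=1$. Up to exchanging the letters, $w=\sa^p\,\ssb\,\sa\,\ssb^p$ with $p\ge1$.

Place the letters at consecutive positions, the two middle ones at $j$ and $j+1$, and let $\Delta$ be the minor. Let $\Delta'$ be the minor obtained by exchanging the two middle letters. Its word is $\sa^{p+1}\ssb^{p+1}$, so $\Delta'$ is simple. We have $\sP_j^+\Delta=\sP_j^+\Delta'\ne0$, so $\Delta$ and $\Delta'$ are proportional by (E). But $\sP^+_{j-1}$ kills $\Delta'$ and does not kill $\Delta$. This contradiction proves (i). \qed

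\subsection{Theorem \ref{arch}: proof of (ii)}
\noindent$\bullet$ \textbf{The case $m\le2$.}
Let $\pi$ have minimal norm among the irreducible $\kappa$-stable representations with infinitesimal character $\lambda$. By \eqref{tri1}, $\Theta_\pi$ is a monomial. By \eqref{tri2}, $\pi$ is the $\kappa$-lift of any $\tau$ with $\AI(\tau)=\pi$. This settles the case $\dim\cR_\lambda=1$.

Otherwise $m=2$, the entries of $\lambda$ are congruent modulo $\Z$, and there are two possibilities. If $\lambda=\{x,x,y,z\}$ with $y,z\ne x$, the dimension is $2$, and by (i) the minor $\Delta_{\{x,y\},\{x,z\}}$ provides a second lift. If $\lambda=\{x<y<z<t\}$, the dimension is $3$, and $\Delta_{\{x,y\},\{z,t\}}$ and $\Delta_{\{x,t\},\{y,z\}}$ provide two more. These minors are not monomials, and the last two are not proportional. So all the $\Theta_\pi$ are accounted for.

\medskip\noindent$\bullet$ \textbf{The case $m\ge3$.}
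Let $\lambda$ consist of $1,\dots,6$ and of $2m-6$ copies of $c=\frac12$. The monomials of $\cR_\lambda$ are the perfect matchings of $\{1,\dots,6\}$, multiplied by $s_{cc}^{m-3}$. Let $\Omega$ be the group generated by the transpositions $(12)$, $(34)$ and $(56)$. The common kernel of $\sP_1^+$, $\sP_3^+$ and $\sP_5^+$ is the space of polynomials alternating under $\Omega$.

No monomial divisible by $s_{12}$, $s_{34}$ or $s_{56}$ occurs in such a polynomial. The other eight matchings have one edge between any two of the blocks $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and they form a free $\Omega$-orbit. So the kernel is the line spanned by
\[\theta=s_{cc}^{m-3}\sum_{g\in\Omega}\mathrm{sgn}(g)\;g(s_{13}s_{25}s_{46}),\]
and $\theta$ is a multiple of some $\Theta_\pi$. Among the eight matchings, $\sum(a+b)^2$ over the edges $\{a,b\}$ is largest for $s_{13}s_{25}s_{46}$ alone. By \eqref{tri1}, when $m=3$ the representation $\pi$ is the one named in the theorem.

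Suppose that $T(\tau)$ is proportional to $\theta$ for an irreducible $\tau$. The infinitesimal character of $\tau$ is a pair of multisets $(I,J)$ with sum $\lambda$. Each factor $s_{ab}$ of each monomial of $T(\tau)$ has one index in $I$ and the other in $J$. Each of $1,3,5$ belongs to exactly one of $I$ and $J$, so two of them lie on the same side. But $s_{13}$, $s_{15}$ and $s_{35}$ all occur in $\theta$. Hence $\pi$ is not a $\kappa$-lift. \qed

\section{Proof of the global result}\label{pglob}

\subsection{Reminders}
We use three known results over function fields.
\begin{enumerate}
\item[(F)] Local components of unitary cuspidal representations are tempered \cite{Laf}. Induction of Galois representations, through the correspondence of \cite{Laf} and Clifford theory, gives a bijection between the $\Gamma$-orbits of unitary cuspidal representations $\Lambda$ over $\bE$ and the $\K$-orbits of unitary cuspidal representations $\beta$ over $\bF$. The size $r$ of the orbit of $\beta$ is the order of the stabiliser of $\Lambda$. The product $\beta\times\cdots\times\K^{r-1}\beta$ is a strong $\K$-lift of $\Lambda$ \cite[ch.~IV]{HL2}.
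\item[(G)] The discrete representations are parametrised by the pairs $(\beta,q)$ with $\beta$ unitary cuspidal and $q\ge1$. At each place, the representation $u(\beta,q)$ attached to such a pair is the Langlands quotient of $\nu^{(q-1)/2}\beta_v\times\cdots\times\nu^{(1-q)/2}\beta_v$. It is cuspidal exactly when $q=1$ \cite{MW}.
\item[(H)] A representation induced from discrete determines its discrete factors up to order. Indeed it determines its cuspidal support, by \cite{Laf} and Chebotarev's theorem, and a multiset of centred segments is determined by its support.
\end{enumerate}

\subsection{Proof of Theorem \ref{global}}
Write $\Pi=u(\Lambda,q)$, let $\beta$ correspond to $\Lambda$, and put $\delta=u(\beta,q)$. By (G), $\Pi$ has the same stabiliser as $\Lambda$, and $\delta$ has the same stabiliser as $\beta$. So (F) gives (ii) and the size of the orbit in (i).

Fix a place $v$ of $\bF$, and identify the fields $\bE_w$, $w\mid v$, with one of them. Let $\fa$ be the datum of the tempered representation obtained as the product of the $\Lambda_w$. By (F), \ref{algebra} and Proposition \ref{standard}, the datum of $\beta_v\times\cdots\times\K_v^{r-1}\beta_v$ is $\AI(\fa)$.

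The product $\tau$ of the $\Pi_w$ is irreducible and unitary. Its datum is $\sum_j\nu^j\fa$, where $j$ runs over $\frac{q-1}2,\dots,\frac{1-q}2$. By Corollary \ref{unit} it has a $\K_v$-lift, with datum $\sum_j\nu^j\AI(\fa)$. This is also the datum of the irreducible unitary representation $\delta_v\times\cdots\times\K_v^{r-1}\delta_v$. By \ref{algebra}, the latter is a $\K_v$-lift of $\Pi_v$. This proves (i).

The same local argument applies to a product of discrete representations, since its local components are irreducible and unitary and data add. Its strong lift is the product of the lifts of the factors. By (H), a representation induced from discrete is $\K$-stable exactly when its multiset of factors is a sum of $\K$-orbits, and it determines these orbits. So (iii) follows from (ii). \qed

\end{document}
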